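\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Fourier multipliers, type and cotype]{An elementary proof of the
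Fourier multiplier theorem for spaces with type and cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozendaal and Veraar proved that an operator-valued symbol $m$ is a Fourier
multiplier from $L^{p}(\Rd;X)$ to $L^{q}(\Rd;Y)$ if $X$ has type $p_{0}>p$,
$Y$ has cotype $q_{0}<q$, and $|\xi|^{d/p-d/q}m(\xi)$ has $\gamma$-bounded
range. We give a short proof from the definitions, which covers the limiting
cases $p=p_{0}=2$ and $q=q_{0}=2$. It is based on Haar expansions of step
functions, and uses no $\gamma$-radonifying operators, embedding theorems,
interpolation or maximal functions. It also shows that $|\xi|^{d}$ may be
replaced by the smaller weight $|\xi_{1}\cdots\xi_{d}|$.
\end{abstract}

\maketitle

\section{Introduction}

A function $m$ on $\Rd$ gives rise to the operator
\[
T_{m}f=\F^{-1}(m\wh{f}\,),
\]
and a basic task of harmonic analysis is to read off from $m$ whether $T_{m}$
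maps $L^{p}$ into $L^{q}$. In the range $1<p\leq 2\leq q<\infty$ a bound on the
size of $m$ is enough. By a theorem of H\"ormander \cite{Hormander}, it
suffices that $|\xi|^{d/r}m(\xi)$ is bounded, where $\frac1r=\frac1p-\frac1q$.

Rozendaal and Veraar extended this criterion to symbols whose values are
operators between Banach spaces. Their main result \cite[Theorem 1.1]{RV} is
the following; its applications to evolution equations are surveyed in
\cite{Rozendaal}.

\begin{theorem}[Rozendaal--Veraar]\label{thm:main}
Suppose that the Banach spaces $X$ and $Y$ have type $p_{0}\in(1,2]$ and cotype
$q_{0}\in[2,\infty)$, respectively, and that
\begin{equation}\label{eq:exponents}
1<p<p_{0}\ \text{ or }\ p=p_{0}=2,\qquad\quad
q_{0}<q<\infty\ \text{ or }\ q=q_{0}=2.
\end{equation}
Put $\frac1r=\frac1p-\frac1q$. Then $T_{m}$ is bounded from $L^{p}(\Rd;X)$ to
$L^{q}(\Rd;Y)$ for every $X$-strongly measurable
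$m:\Rd\setminus\{0\}\to\La(X,Y)$ for which
$\{|\xi|^{d/r}m(\xi)\mid\xi\neq0\}$ is $\gamma$-bounded. With a constant $C$
that does not depend on $m$,
\[
\|T_{m}\|\leq C\,\gamma(\{|\xi|^{d/r}m(\xi)\mid\xi\neq0\}).
\]
\end{theorem}

The proof in \cite{RV}, which is the only one we are aware of, passes through
spaces of $\gamma$-radonifying operators. Its substance lies in the embeddings
\begin{equation}\label{eq:embeddings}
\dot{H}^{\frac dp-\frac d2}_{p}(\Rd;X)\hookrightarrow\gamma(\Rd;X),\qquad
\gamma(\Rd;Y)\hookrightarrow\dot{H}^{\frac dq-\frac d2}_{q}(\Rd;Y).
\end{equation}
These come from homogeneous versions of the Besov space embeddings of Kalton,
van Neerven, Veraar and Weis \cite[Theorem 1.1]{KNVW} and of a result of Veraar
\cite[Proposition 3.5]{Veraar}. Between the two embeddings one applies the
multiplier theorem of Kalton and Weis \cite{KW}, together with the theorem of
Hoffmann-J{\o}rgensen and Kwapie\'n on spaces not containing $c_{0}$ (see
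\cite[Theorem 4.3]{vN}). The Besov space version of Theorem \ref{thm:main} in
\cite{RVBesov} also relies on $\gamma$-radonifying operators.

The purpose of this article is to prove Theorem \ref{thm:main} without this
machinery. We test $T_{m}$ on two step functions and expand both in the Haar
system, normalized in $L^{p}$ and in $L^{q'}$. This turns $T_{m}$ into a finite
matrix of operators, to which the definitions of type, cotype and
$\gamma$-boundedness can be applied. In place of \eqref{eq:embeddings} we need
two facts about an interval:
\begin{itemize}
\item the Haar coefficients of an $L^{p}$-function lie in $\ell^{a}$ for $a>p$,
by a telescoping sum;
\item the Fourier transforms of the Haar functions, multiplied by
$|\xi|^{1/2-1/p}$, satisfy Bessel's inequality up to a constant, by Plancherel's
theorem.
\end{itemize}
Neither involves the geometry of the Banach space, so the same two facts serve
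for $X$ and for $Y^{*}$. Both pass to $\Rd$ one variable at a time. As a result
we obtain a stronger statement, Theorem \ref{thm:product}, in which
$|\xi_{1}\cdots\xi_{d}|$ takes the place of $|\xi|^{d}$.

The ingredients have precedents. We split the symbol into three factors as in
\cite{RV}. Lemma \ref{lem:gamma} is a finite form of the Kalton--Weis theorem,
and its proof follows the usual one (see \cite[Theorems 5.2 and 6.2]{vN}). The
Haar system was used by van Neerven, Veraar and Weis \cite{NVW} to reprove a
one-dimensional case of the embedding in \cite{KNVW}. The two facts above are
known as well. The first is an off-diagonal Carleson embedding (see
\cite[Theorem 3.1]{BO} for a sharp general form), and our proof of it borrows
the distinction between light and heavy children in a tree from \cite{ST}. The
second is one half of the classical description of fractional Sobolev spaces by
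Haar coefficients (see \cite{Triebel}). Our contribution is the observation that
these elementary estimates already give the full theorem. Each of them is proved
below.

Section \ref{sec:prelim} contains the definitions and the estimate for Gaussian
sums. Section \ref{sec:multipliers} treats the Haar system, proves the theorem,
and ends with an example which shows that $p=p_{0}<2$ cannot be allowed.

\subsection{Notation and terminology}

Banach spaces are complex, $\La(X,Y)$ consists of the bounded operators from $X$
to $Y$, and $p'$ is the exponent conjugate to $p$. We write $\|\cdot\|_{p}$ for
the norm of $L^{p}(\Rd;X)$ and
$\wh f(\xi)=\F f(\xi)=\int\ue^{-2\pi\ui t\cdot\xi}f(t)\,\ud t$. An
$\La(X,Y)$-valued function $m$ is \emph{$X$-strongly measurable} if each
$m(\cdot)x$, $x\in X$, is strongly measurable. Throughout,
\[
w(\xi):=|\xi_{1}\cdots\xi_{d}|\qquad(\xi\in\Rd),
\]
with the convention $w^{0}=1$.

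A \emph{step function} is a finite sum $\sum\one_{Q}x_{Q}$ over dyadic cubes
$Q=2^{n}(k+[0,1)^{d})$, where $n\in\Z$ and $k\in\Z^{d}$. For $1<q<\infty$ and
continuous $F:\Rd\to Y$,
\begin{equation}\label{eq:norming}
\|F\|_{q}=\sup\Big\{\Big|\int_{\Rd}\lb F,g\rb\Big|\ :\
g\text{ a $Y^{*}$-valued step function},\ \|g\|_{q'}\leq1\Big\}.
\end{equation}
For a step function $F$ this is the Hahn--Banach theorem, and a continuous $F$
is a uniform limit of step functions on each cube.

\section{Preliminaries}\label{sec:prelim}

\subsection{Type, cotype and $\gamma$-boundedness}

For a finite family $x=(x_{i})$ in a Banach space put
\[
\|x\|_{\ell^{a}}:=\Big(\sum_{i}\|x_{i}\|^{a}\Big)^{1/a},\qquad
\|x\|_{G}:=\Big(\E\Big\|\sum_{i}\gamma_{i}x_{i}\Big\|^{2}\Big)^{1/2},
\]
where the $\gamma_{i}$ are independent standard complex Gaussian variables.
\emph{Type $p_{0}$} of $X$, \emph{cotype $q_{0}$} of $Y$ and
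\emph{$\gamma$-boundedness} of $\mathcal{T}\subseteq\La(X,Y)$ mean, in this
order, that
\[
\|x\|_{G}\leq\tau_{p_{0},X}\|x\|_{\ell^{p_{0}}},\qquad
\|y\|_{\ell^{q_{0}}}\leq c_{q_{0},Y}\|y\|_{G},\qquad
\|(S_{i}x_{i})_{i}\|_{G}\leq\gamma(\mathcal{T})\|x\|_{G}
\]
for all finite families $x$ in $X$, $y$ in $Y$ and $(S_{i})$ in $\mathcal{T}$.
The three constants are finite and are taken as small as possible.

A scalar matrix $U$ acts on families by $(Ux)_{j}=\sum_{i}U_{ji}x_{i}$. If
$\|U\|$ is its norm between Euclidean spaces, then one has the standard estimate
\begin{equation}\label{eq:matrix}
\|Ux\|_{G}\leq\|U\|\,\|x\|_{G}.
\end{equation}
To see this, let $\|U\|\leq1$, let $W$ be the transpose of $U$, and let
$\gamma,\gamma'$ be independent standard Gaussian vectors. Then
$\eta=W\gamma+(\mathrm{I}-WW^{*})^{1/2}\gamma'$ is again a standard Gaussian
vector, and $\sum_{j}\gamma_{j}(Ux)_{j}=\E(\sum_{i}\eta_{i}x_{i}\mid\gamma)$.
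Now use Jensen's inequality.

\subsection{Bessel bounds}

The \emph{Bessel bound} $\beta(\ph)$ of a finite family $\ph=(\ph_{i})$ in
$L^{2}(\Rd)$ is the norm of the map $c\mapsto\sum_{i}c_{i}\ph_{i}$ from
$\ell^{2}$ to $L^{2}(\Rd)$. By duality it is also the norm of
$v\mapsto(\int\ph_{i}v)_{i}$ from $L^{2}(\Rd)$ to $\ell^{2}$.

\begin{lemma}\label{lem:gamma}
Let $M:\Rd\setminus\{0\}\to\La(X,Y)$ be $X$-strongly measurable, with values in
a $\gamma$-bounded set $\mathcal{T}$. Given finite families $(\ph_{i})$ and
$(\psi_{j})$ in $L^{2}(\Rd)$ and $(x_{i})$ in $X$, put
\begin{equation}\label{eq:y}
y_{j}:=\sum_{i}\int_{\Rd}\psi_{j}(\xi)\ph_{i}(\xi)M(\xi)x_{i}\,\ud\xi.
\end{equation}
Then $\|y\|_{G}\leq\beta(\psi)\,\gamma(\mathcal{T})\,\beta(\ph)\,\|x\|_{G}$.
\end{lemma}

\begin{proof}
Suppose first that $M$ is constant on each set $E$ of a finite measurable
partition. For each $E$ choose an orthonormal basis of the span of the functions
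$\one_{E}\ph_{i}$. Together these bases form a finite orthonormal system
$(e_{k})$ whose span contains every $\ph_{i}$, and $e_{k}M=e_{k}S_{k}$ for
certain $S_{k}\in\mathcal{T}$. Write $\ph_{i}=\sum_{k}U_{ki}e_{k}$ and
$V_{jk}=\int\psi_{j}e_{k}$. Then
\[
y_{j}=\sum_{k}V_{jk}S_{k}(Ux)_{k},\qquad
\|U\|=\beta(\ph),\qquad\|V\|\leq\beta(\psi),
\]
and the claim follows from \eqref{eq:matrix} and the definition of
$\gamma(\mathcal{T})$.

In general $F(\xi):=(M(\xi)x_{i})_{i}$ is strongly measurable, so there are
points $\xi^{1},\xi^{2},\ldots$ such that $F(\xi)$ lies in the closure of
$\{F(\xi^{k})\mid k\geq1\}$ for almost all $\xi$. Let $M_{n}(\xi):=M(\xi^{k})$,
where $k\leq n$ is the first index that minimizes $\|F(\xi)-F(\xi^{k})\|$. The
first case applies to $M_{n}$, and $M_{n}(\cdot)x_{i}\to M(\cdot)x_{i}$
boundedly and almost everywhere. Dominated convergence in \eqref{eq:y} finishes
the proof.
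\end{proof}

\section{Fourier multiplier results}\label{sec:multipliers}

We first decompose step functions with values in an arbitrary Banach space. Type
and cotype enter only in Subsection \ref{subsec:proof}.

\subsection{Haar expansions}

Fix an interval $J=[-2^{N},2^{N})$ with $N\in\Z$. Let $\D$ consist of $J$ and
the intervals obtained from it by repeated bisection, and let $I_{-}$ and
$I_{+}$ be the left and right halves of $I\in\D$. The Haar system $\Ha$ consists
of $\one_{J}$ and the functions $\one_{I_{-}}-\one_{I_{+}}$, $I\in\D$. The
products $h=h_{1}\otimes\cdots\otimes h_{d}$ of its members form an orthogonal
system $\Ha^{d}$, and $\|h\|_{2}^{2}=\|h\|_{p}\|h\|_{p'}$. Hence a step function
$f:\Rd\to X$ that vanishes outside $J^{d}$ has the finite expansion
\begin{equation}\label{eq:haar}
f=\sum_{h\in\Ha^{d}}\frac{h}{\|h\|_{p}}\,x_{h},\qquad
x_{h}:=\frac{1}{\|h\|_{p'}}\int_{\Rd}hf.
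\end{equation}
The next two lemmas estimate the vectors and the functions in this sum.

\begin{lemma}\label{lem:coefficients}
If $1<p<a<\infty$, then $\|(x_{h})_{h}\|_{\ell^{a}}\leq A^{d}\|f\|_{p}$, where
$A$ depends only on $p$ and $a$.
\end{lemma}

\begin{proof}
Let $d=1$. For $I\in\D$ put
\[
\alpha_{I}:=|I|^{-1/p'}\int_{I}\|f(t)\|\,\ud t,\qquad b_{I}:=\|\one_{I}f\|_{p}.
\]
Then $\alpha_{I}\leq b_{I}\leq|I|^{1/p}\|f\|_{\infty}$, so that
$\alpha\in\ell^{a}(\D)$ because $a>p$. Also
$\|(x_{h})_{h}\|_{\ell^{a}}\leq2\|\alpha\|_{\ell^{a}}$, so it suffices to
estimate $\alpha$.

Name the halves $I'$ and $I''$ of $I$ so that $b_{I'}\leq b_{I''}$. For
$\theta>1$ and $0\leq u\leq v$ one has
$(2^{\theta}-2)u^{\theta}\leq(u+v)^{\theta}-u^{\theta}-v^{\theta}$, since the
right-hand side is nondecreasing in $v$. With $\theta=a/p$, $u=b_{I'}^{p}$ and
$v=b_{I''}^{p}$ this leads to a telescoping sum:
\[
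(2^{a/p}-2)\sum_{I\in\D}b_{I'}^{a}
\leq\sum_{I\in\D}\big(b_{I}^{a}-b_{I'}^{a}-b_{I''}^{a}\big)\leq\|f\|_{p}^{a}.
\]
Now $2^{1/p'}\alpha_{I}=\alpha_{I'}+\alpha_{I''}\leq b_{I'}+\alpha_{I''}$, and
$I\mapsto I''$ is injective. Therefore
\[
2^{1/p'}\|\alpha\|_{\ell^{a}}
\leq(2^{a/p}-2)^{-1/a}\|f\|_{p}+\|\alpha\|_{\ell^{a}}.
\]
Subtracting $\|\alpha\|_{\ell^{a}}$ gives the claim, with
$A=2(2^{1/p'}-1)^{-1}(2^{a/p}-2)^{-1/a}$.

For $d>1$, regard $f$ as a step function of the first variable with values in
$L^{p}(\R^{d-1};X)$. Its coefficients $f_{h}$, $h\in\Ha$, are step functions on
$J^{d-1}$, and the coefficients of $f_{h}$ are the $x_{h\otimes k}$,
$k\in\Ha^{d-1}$. By induction and the case $d=1$,
\[
\sum_{h,k}\|x_{h\otimes k}\|^{a}\leq A^{(d-1)a}\sum_{h}\|f_{h}\|_{p}^{a}
\leq A^{da}\|f\|_{p}^{a}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bessel}
If $1<p<2$, then the functions $\ph_{h}:=w^{\frac12-\frac1p}\,\wh h/\|h\|_{p}$,
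$h\in\Ha^{d}$, lie in $L^{2}(\Rd)$. Each finite subfamily has Bessel bound at
most $B^{d}$, where $B$ depends only on $p$.
\end{lemma}

\begin{proof}
Since $\ph_{h_{1}\otimes\cdots\otimes h_{d}}
=\ph_{h_{1}}\otimes\cdots\otimes\ph_{h_{d}}$, the one-dimensional estimate
$\|\sum c_{h}\ph_{h}\|_{2}\leq B\|c\|_{\ell^{2}}$ can be applied in each
variable in turn. So let $d=1$. For $h=\one_{J}$, a change of variables gives
\[
\|\ph_{h}\|_{2}^{2}
=\int_{\R}\frac{\sin^{2}(\pi\xi)}{\pi^{2}|\xi|^{1+2/p}}\,\ud\xi=:B_{0}.
\]
For the other Haar functions take $v\in C_{c}^{\infty}(\R\setminus\{0\})$, and
put $u:=\F(|\cdot|^{\frac12-\frac1p}v)$. If $h=\one_{I_{-}}-\one_{I_{+}}$, then
\[
\int_{\R}\ph_{h}v=|I|^{-1/p}\int_{\R}hu
=|I|^{-1/p}\,\frac{2}{|I|}\iint_{I_{-}\times I_{+}}
\big(u(s)-u(t)\big)\,\ud s\,\ud t.
\]
The square $I_{-}\times I_{+}$ has area $|I|^{2}/4$, and $0<t-s\leq|I|$ on it.
By the Cauchy--Schwarz inequality,
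\[
\Big|\int_{\R}\ph_{h}v\Big|^{2}
\leq\iint_{I_{-}\times I_{+}}\frac{|u(s)-u(t)|^{2}}{(t-s)^{2/p}}\,\ud s\,\ud t.
\]
These squares are disjoint, because $I$ is the smallest member of $\D$ that
contains both $s$ and $t$. We sum over $I$, put $z=t-s$, and use Plancherel's
theorem:
\begin{align*}
\sum_{h\neq\one_{J}}\Big|\int_{\R}\ph_{h}v\Big|^{2}
&\leq\int_{0}^{\infty}\|u-u(\cdot+z)\|_{2}^{2}\,\frac{\ud z}{z^{2/p}}\\
&=\int_{\R}|v(\xi)|^{2}\,|\xi|^{1-2/p}
\int_{0}^{\infty}\frac{4\sin^{2}(\pi z\xi)}{z^{2/p}}\,\ud z\,\ud\xi
=B_{1}\|v\|_{2}^{2},
\end{align*}
where $B_{1}:=\int_{0}^{\infty}4\sin^{2}(\pi z)z^{-2/p}\,\ud z$. Both $B_{0}$
and $B_{1}$ are finite since $1<2/p<2$. The functions $v$ are dense in
$L^{2}(\R)$, so the lemma holds with $B^{2}=B_{0}+B_{1}$.
\end{proof}

The following consequence is our substitute for both embeddings in
\eqref{eq:embeddings}.

\begin{proposition}\label{prop:decomposition}
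Let $1<p<a\leq2$ or $p=a=2$, and let $X$ be any Banach space. Every step
function $f:\Rd\to X$ is a finite sum $\sum_{i}f_{i}x_{i}$, with scalar step
functions $f_{i}$ and vectors $x_{i}\in X$, such that
\[
\beta\big((w^{\frac12-\frac1p}\wh{f_{i}})_{i}\big)\,\|x\|_{\ell^{a}}
\leq K_{p,a}^{d}\|f\|_{p}.
\]
The constant $K_{p,a}$ depends only on $p$ and $a$.
\end{proposition}

\begin{proof}
If $p<a$, use \eqref{eq:haar} with $J$ large enough. Lemmas
\ref{lem:coefficients} and \ref{lem:bessel} give $K_{p,a}=AB$. If $p=a=2$, take
$f_{i}=|Q_{i}|^{-1/2}\one_{Q_{i}}$ for disjoint dyadic cubes $Q_{i}$ on which
$f$ is constant. Then $\|x\|_{\ell^{2}}=\|f\|_{2}$ and the $\wh{f_{i}}$ are
orthonormal, so $K_{2,2}=1$.
\end{proof}

\subsection{Type and cotype assumptions}\label{subsec:proof}

We can now prove the multiplier theorem, in the stronger form announced in the
Introduction.

\begin{theorem}\label{thm:product}
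Let $X$, $Y$ and $p_{0},q_{0},p,q,r$ be as in Theorem \ref{thm:main}. Let
$m:\Rd\setminus\{0\}\to\La(X,Y)$ be $X$-strongly measurable, and suppose that
\[
\Gamma:=\gamma(\{|\xi_{1}\cdots\xi_{d}|^{1/r}m(\xi)\mid\xi\neq0\})<\infty.
\]
Then, with $K:=K_{p,p_{0}}K_{q',q_{0}'}$,
\[
\|T_{m}f\|_{q}\leq K^{d}\,\tau_{p_{0},X}\,c_{q_{0},Y}\,\Gamma\,\|f\|_{p}
\qquad(f\in\Sw(\Rd;X)).
\]
In particular, $T_{m}$ has a unique bounded extension from $L^{p}(\Rd;X)$ to
$L^{q}(\Rd;Y)$.
\end{theorem}

\begin{proof}
Put $L:=K^{d}\tau_{p_{0},X}c_{q_{0},Y}\Gamma$. We have
$\|m(\xi)\|\leq\Gamma w(\xi)^{-1/r}$ almost everywhere. Since $1/r<1$, the
function $w^{-1/r}$ is integrable against every rapidly decreasing function. So
for $R>0$ the formula
\[
T^{R}f(t):=\int_{|\xi|\leq R}\ue^{2\pi\ui t\cdot\xi}m(\xi)\wh f(\xi)\,\ud\xi
\]
defines a bounded operator from $L^{1}(\Rd;X)$ to $C_{b}(\Rd;Y)$, and
$T^{R}f\to T_{m}f$ pointwise as $R\to\infty$ if $f\in\Sw(\Rd;X)$.

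Let $f$ and $g$ be step functions with values in $X$ and $Y^{*}$. By
\eqref{eq:exponents}, Proposition \ref{prop:decomposition} applies to $f$ with
the exponents $(p,p_{0})$ and to $g$ with the exponents $(q',q_{0}')$. Write
$f=\sum_{i}f_{i}x_{i}$ and $g=\sum_{j}g_{j}y_{j}^{*}$ accordingly, and define
$y_{j}$ by \eqref{eq:y} with
\[
\ph_{i}:=w^{\frac12-\frac1p}\wh{f_{i}},\qquad M:=w^{\frac1r}m,\qquad
\psi_{j}:=\one_{\{|\xi|\leq R\}}\,w^{\frac12-\frac1{q'}}\,\wh{g_{j}}(-\,\cdot).
\]
The three exponents of $w$ add up to zero. Hence, by Fubini's theorem,
\[
\int_{\Rd}\lb T^{R}f,g\rb
=\int_{|\xi|\leq R}\lb m(\xi)\wh f(\xi),\wh g(-\xi)\rb\,\ud\xi
=\sum_{j}\lb y_{j},y_{j}^{*}\rb.
\]
Neither the reflection nor the cut-off in $\psi_{j}$ increases the Bessel bound.
We use H\"older's inequality and cotype, then Lemma \ref{lem:gamma}, then type,
and finally Proposition \ref{prop:decomposition}:
\begin{align*}
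\Big|\sum_{j}\lb y_{j},y_{j}^{*}\rb\Big|
&\leq c_{q_{0},Y}\,\|y\|_{G}\,\|y^{*}\|_{\ell^{q_{0}'}}\\
&\leq c_{q_{0},Y}\,\Gamma\,\beta(\ph)\|x\|_{G}\,
\beta(\psi)\|y^{*}\|_{\ell^{q_{0}'}}\\
&\leq\tau_{p_{0},X}\,c_{q_{0},Y}\,\Gamma\,\beta(\ph)\|x\|_{\ell^{p_{0}}}\,
\beta(\psi)\|y^{*}\|_{\ell^{q_{0}'}}
\leq L\|f\|_{p}\|g\|_{q'}.
\end{align*}
By \eqref{eq:norming}, $\|T^{R}f\|_{q}\leq L\|f\|_{p}$ for every step function
$f$.

Given $f\in\Sw(\Rd;X)$, choose step functions $f^{(n)}$ that converge to $f$ in
both $L^{1}$ and $L^{p}$. Then $T^{R}f^{(n)}\to T^{R}f$ pointwise. Fatou's
lemma, applied for $n\to\infty$ and then for $R\to\infty$, yields
$\|T_{m}f\|_{q}\leq L\|f\|_{p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $w(\xi)\leq|\xi|^{d}$, the operator $w(\xi)^{1/r}m(\xi)$ is
$|\xi|^{d/r}m(\xi)$ times a scalar in $[0,1]$. By \eqref{eq:matrix} for diagonal
matrices, $\Gamma\leq\gamma(\{|\xi|^{d/r}m(\xi)\mid\xi\neq0\})$. Now apply
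Theorem \ref{thm:product}.
\end{proof}

\subsection{Comparison and sharpness}

The two observations below play no part in the proof.

\begin{remark}
For $d\geq2$ and $r<\infty$, Theorem \ref{thm:product} covers more symbols than
Theorem \ref{thm:main}. For instance, $m=w^{-1/r}S$ with $0\neq S\in\La(X,Y)$ is
singular along all coordinate hyperplanes. Moreover, the sharper inequality
$w(\xi)\leq d^{-d/2}|\xi|^{d}$ shows that Theorem \ref{thm:main} holds with
\[
C=\big(Kd^{-1/(2r)}\big)^{d}\,\tau_{p_{0},X}\,c_{q_{0},Y}.
\]
This is bounded in $d$ (note that $K=1$ if $r=\infty$).
\end{remark}

The strict inequality $p<p_{0}$ was used in Lemma \ref{lem:coefficients}.
Whether one may always take $p=p_{0}$ and $q=q_{0}$ was left open in \cite{RV},
and the next example shows that one may not. Lorentz spaces also serve as
counterexamples at the critical type in the related problem of vector-valued
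Fourier restriction; see \cite{SS} and the references there.

\begin{example}
Let $d=1$, $1<p<2\leq q<u<\infty$ and $Y=\C$, and let $X$ be the Lorentz space
$L^{p,u}(0,1)$. For these exponents $X$ has type $p$, by \cite{Creekmore}. Put
\[
M(\xi)x:=\int_{0}^{1}\ue^{2\pi\ui\xi s}x(s)\,\ud s,\qquad
m(\xi):=|\xi|^{-1/r}M(\xi).
\]
The space $X$ is continuously included in $L^{1}(0,1)$, which has cotype $2$.
Therefore
$\sum_{i}|M(\xi_{i})x_{i}|^{2}\leq\sum_{i}\|x_{i}\|_{1}^{2}\leq C\|x\|_{G}^{2}$,
and the range of $M$ is $\gamma$-bounded.

For small $\varepsilon>0$ choose $\rho\in C_{c}^{\infty}(\varepsilon/2,1)$ with
$0\leq\rho(t)\leq t^{-1/p}$, and with $\rho(t)=t^{-1/p}$ on $[\varepsilon,1/2]$.
Define $f\in C_{c}^{\infty}(\R;X)$ by $f(t)(s):=\rho(t-s)$. Then $f$ vanishes
outside $[0,2]$, so
\[
\|f\|_{p}\leq C\|\rho\|_{L^{p,u}}\leq C'(\log(1/\varepsilon))^{1/u}.
\]
On the other hand, $M(\xi)\wh f(\xi)=\wh\rho(\xi)$, so $T_{m}f$ is a positive
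multiple of $|\cdot|^{1/r-1}*\rho$. Integrating only over $[t/2,t]$ gives
$T_{m}f(t)\geq ct^{-1/q}$ for $2\varepsilon<t<1/2$. Hence
$\|T_{m}f\|_{q}\geq c'(\log(1/\varepsilon))^{1/q}$, with constants independent
of $\varepsilon$. Since $q<u$, the operator $T_{m}$ is not bounded from
$L^{p}(\R;X)$ to $L^{q}(\R)$.
\end{example}

\end{document}
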